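\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The bilinear ball multiplier on radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension $n\geq 2$ the bilinear ball multiplier satisfies no estimate of H\"older type. We show that on radial functions it maps $L^{p_1}\times L^{p_2}$ to $L^p$ exactly when $p_1,p_2<2n/(n-1)$ and $p>1$. This is the bilinear counterpart of Herz's theorem. The positive part comes from a transplantation theorem for arbitrary convex symbols, which we prove by means of off-diagonal estimates for staircase paraproducts. We also obtain restricted weak type bounds at the critical exponent, and bounds for non-radial functions with angular regularity.
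\end{abstract}

\maketitle

\section{Introduction}
Let $K\subseteq(0,\infty)^2$ be a convex set and let $n\geq1$. With $K$ we associate the operator
\begin{equation}\label{operator}
B_{K,n}(f,g)(x):=\iint_{\R^{2n}}\one_K(|\xi|,|\eta|)\widehat f(\xi)\widehat g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,\dd\xi\,\dd\eta,
\end{equation}
acting on Schwartz functions on $\R^n$. The problem is to decide when
\begin{equation}\label{bound}
\|B_{K,n}(f,g)\|_{L^p(\R^n)}\leq C\|f\|_{L^{p_1}(\R^n)}\|g\|_{L^{p_2}(\R^n)}.
\end{equation}
Throughout, $1\leq p_1,p_2\leq\infty$ and $1/p=1/p_1+1/p_2$. The main example is the quarter disc $Q=\{(\xi,\eta)\in(0,\infty)^2:\xi^2+\eta^2<1\}$. Its symbol is the indicator of the unit ball of $\R^{2n}$, and \eqref{bound} then governs the convergence in norm of the spherical means of a product of two Fourier integrals.

On the line the theory starts with the theorem of Lacey and Thiele on the bilinear Hilbert transform \cite{LT97,LT99}. Grafakos and Li \cite{GL06} proved \eqref{bound} for the disc multiplier $B_{Q,1}$ when $2\leq p_1,p_2<\infty$ and $1<p\leq2$. Other convex boundaries were treated in \cite{M00,DG12,ST23,C25}. In a recent preprint, Grafakos and Li \cite[Theorem 1.1]{GL26} showed that $B_{Q,1}$ satisfies \eqref{bound} if and only if $1<p_1,p_2<\infty$ and $p>1$.

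For $n\geq2$ the known results on the ball are negative. Diestel and Grafakos \cite{DG07} disproved \eqref{bound} outside the local $L^2$ range; see \cite{GR10,G12} for more general domains. Bernicot, Grafakos, Song and Yan \cite{BGSY15} disproved it for $p_1=p_2=2$, and obtained positive results for Bochner--Riesz means of positive order. Finally, by \cite[Theorem 1.2]{GL26}, the estimate fails for every pair of exponents.

The linear ball multiplier is also unbounded for $p\neq2$, by Fefferman's theorem \cite{F71}. On radial functions, however, Herz \cite{H54} had shown that it is bounded precisely for $2n/(n+1)<p<2n/(n-1)$. At the lower endpoint weak type fails \cite{KT80} and restricted weak type holds \cite{Ch84}. C\'ordoba \cite{Co89} and Mockenhaupt \cite{Mo90} extended Herz's theorem to mixed radial-angular norms. To our knowledge, it was not known whether $B_{Q,n}$, $n\geq 2$, satisfies \eqref{bound} on radial functions for even one pair of exponents.

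We answer this question and determine all such pairs. They form the triangle
\begin{equation}\label{range}
p_1<\frac{2n}{n-1},\qquad p_2<\frac{2n}{n-1},\qquad \frac1{p_1}+\frac1{p_2}<1.
\end{equation}
Our first result says that in this triangle the radial problem is equivalent to the problem on the line, whatever the convex set. Let $N_1(K)\in[0,\infty]$ be the best constant in \eqref{bound} for $n=1$, with no parity assumption on $f$ and $g$. Let $N_n^{\mathrm{rad}}(K)$ be the best constant in \eqref{bound} for radial Schwartz functions on $\R^n$. We write $\Delta_\theta$ for the Laplace--Beltrami operator of $\Sph$, acting in the angular variable.

\begin{thm}\label{thm_general}
Let $n\geq2$ and let $p_1,p_2$ satisfy \eqref{range}. There is a constant $C=C(n,p_1,p_2)$ such that, for every convex set $K\subseteq(0,\infty)^2$,
\begin{equation}\label{equivalence}
N_1(K)\leq N_n^{\mathrm{rad}}(K)\leq C\,(1+N_1(K)).
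\end{equation}
Moreover, all Schwartz functions $f,g$ on $\R^n$, radial or not, satisfy
\begin{equation}\label{angular}
\|B_{K,n}(f,g)\|_{p}\leq C\,(1+N_1(K))\,\|(1-\Delta_\theta)^{n+6}f\|_{p_1}\|(1-\Delta_\theta)^{n+6}g\|_{p_2}.
\end{equation}
\end{thm}

No smoothness or curvature of the boundary of $K$ is required. The estimate \eqref{angular} involves no radial derivatives and is invariant under dilations. We have not tried to minimize the number of angular derivatives.

For the ball, the triangle \eqref{range} is sharp.

\begin{thm}\label{thm_ball}
Let $n\geq2$ and $1\leq p_1,p_2\leq\infty$. The ball multiplier $B_{Q,n}$ satisfies \eqref{bound} for all radial Schwartz functions if and only if \eqref{range} holds.
\end{thm}

By dilation and density it follows that, under \eqref{range}, $B_{\lambda Q,n}(f,g)\to fg$ in $L^p$ as $\lambda\to\infty$ for all radial $f\in L^{p_1}$ and $g\in L^{p_2}$. On the two sides of the triangle where an exponent equals $2n/(n-1)$ we have the following analogue of Chanillo's theorem.

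\begin{thm}\label{thm_endpoint}
Let $n\geq2$, $p_1,p_2\leq 2n/(n-1)$ and $p>1$. Let $A_1,A_2\subset\R^n$ be radial sets of finite measure, and let $f,g$ be radial functions with $|f|\leq\one_{A_1}$ and $|g|\leq\one_{A_2}$. Then
\[
\|B_{Q,n}(f,g)\|_{L^{p,\infty}(\R^n)}\leq C(n,p_1,p_2)\,|A_1|^{1/p_1}|A_2|^{1/p_2}.
\]
\end{thm}

The positive parts of Theorems \ref{thm_ball} and \ref{thm_endpoint} take the finiteness of $N_1(Q)$ as an input. For $p_1,p_2\geq2$ this is the theorem of \cite{GL06}. The preprint \cite{GL26} is needed only when one of the two exponents is below $2$. Theorem \ref{thm_general} depends on neither. We make no claim about weak type estimates on the side $p=1$.

In the proof we cut the two inputs and the dualizing function into dyadic annuli. On each triple of annuli, the Bessel kernels can be traded for an average of one-dimensional forms with convex symbols. If the three radii are comparable, these forms are controlled by $N_1(K)$. If they are not, the powers of the radii that come from polar coordinates no longer cancel, and they must be beaten by decay. Size estimates do not give this decay, since the kernel of the disc is only $O(|y|^{-3/2})$ on $\R^2$. We obtain it by replacing the boundary with a staircase whose steps have width reciprocal to the distance between two of the annuli.

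Several of the tools have a history. Splitting a convex symbol into a staircase and a remainder is a device found in \cite{GL06,ST23}. Ciccone \cite{C25} bounded staircase paraproducts by combining H\"older's inequality with Rubio de Francia's square function, and we do the same in Lemma \ref{lem_stair}. For linear multipliers this use of the square function goes back to \cite{CRS88}. Linear transplantation between Hankel and Fourier multipliers is due to Guy \cite{Gu60}; see also \cite{GS08}. Relations between biradial kernels in different dimensions were studied in \cite{BGZ14}.

\subsection*{Structure}
Section \ref{sec_off} contains the one-dimensional off-diagonal estimates. They are applied in Section \ref{sec_general} to prove Theorem \ref{thm_general}. The two theorems on the ball are proved in Section \ref{sec_ball}, and Section \ref{sec_examples} treats cones and polygons.

We write $e(t)=e^{2\pi it}$, and $P_Ju=(\one_J\widehat u)^\vee$ for an interval $J\subseteq\R$. Constants implied by $\lesssim$ and $\approx$ may depend on $n$ and on the exponents, but not on the convex sets or on the orders of the Bessel functions.

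\section{Off-diagonal bounds for convex symbols}\label{sec_off}

In this section $E\subset\R^2$ is a bounded convex set, and all functions are bounded and compactly supported on $\R$. Put
\begin{align*}
T_E(u,v)(x)&:=\iint_E\widehat u(\xi)\widehat v(\eta)e(x(\xi+\eta))\,\dd\xi\,\dd\eta,\\
\Lambda_E(g_1,g_2,g_3)&:=\int_\R T_E(g_1,g_2)g_3\,\dd x=\iint_E\widehat{g_1}(\xi)\widehat{g_2}(\eta)\widehat{g_3}(-\xi-\eta)\,\dd\xi\,\dd\eta.
\end{align*}
Permuting the three functions amounts to replacing $E$ by its image under a linear map of determinant $\pm1$. Hence an estimate that is uniform over bounded convex sets remains true after any permutation.

We use Rubio de Francia's inequality \cite{RdF85}: for $2\leq s<\infty$ and every family of pairwise disjoint intervals $J$,
\begin{equation}\label{rdf}
\Big\|\Big(\sum_J|P_Jv|^2\Big)^{1/2}\Big\|_s\leq C_s\|v\|_s.
\end{equation}

\begin{lem}\label{lem_stair}
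Let $X\subset\R$ be measurable with $\dist(X,\supp u)\geq d>0$. Then
\begin{equation}\label{one_far}
\|T_E(u,v)\|_{L^s(X)}\lesssim d^{-1/2}\|u\|_2\|v\|_s,\qquad 2\leq s<\infty.
\end{equation}
If also $\dist(X,\supp v)\geq d'>0$, then
\begin{equation}\label{two_far}
\|T_E(u,v)\|_{L^\infty(X)}\lesssim (dd')^{-1/2}\|u\|_2\|v\|_2.
\end{equation}
\end{lem}

\begin{proof}
For $x\in X$ define
\[
U(\tau):=\int_\R\frac{e((x-y)\tau)}{2\pi i(x-y)}u(y)\,\dd y,\qquad \rho:=d\,|U|^2+d^{-1}|U'|^2.
\]
Then $U'(\tau)=\widehat u(\tau)e(x\tau)$. Plancherel's theorem gives $\|U\|_2\leq\|u\|_2/(2\pi d)$, so $\int_\R\rho\leq2d^{-1}\|u\|_2^2$. On an interval $J$ of length $1/d$ we have
\begin{equation}\label{sobolev}
\sup_J|U|^2\leq d\int_J|U|^2+2\int_J|U||U'|\leq2\int_J\rho.
\end{equation}
It follows that $|P_Ju(x)|^2=|\int_JU'|^2\leq8\int_J\rho$ for every bounded interval $J$. Indeed, if $|J|\leq1/d$ this is the Cauchy--Schwarz inequality, and otherwise we apply \eqref{sobolev} at both ends of $J$. Therefore
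\begin{equation}\label{pointwise_square}
\sum_J|P_Ju(x)|^2\leq16\,d^{-1}\|u\|_2^2,\qquad x\in X,
\end{equation}
for every family of pairwise disjoint bounded intervals.

Up to a null set, $E=\{(\xi,\eta):\eta\in H_0,\ \gamma_-(\eta)<\xi<\gamma_+(\eta)\}$, where $H_0$ is an interval, $\gamma_-$ is convex and $\gamma_+$ is concave. Each of $\gamma_\pm$ has at most two intervals of monotonicity. Integrating in $\xi$, we see that $T_E(u,v)(x)$ is a signed sum of at most four terms
\[
I(x)=\int_HU(\gamma(\eta))\widehat v(\eta)e(x\eta)\,\dd\eta,
\]
with $\gamma$ monotone and bounded on a bounded interval $H$.

For $l\in\Z$ and $0\leq t<1/d$ let
\[
\tau_l:=l/d,\qquad J_{l,t}:=\{\eta\in H:\tau_l+t\leq\gamma(\eta)<\tau_{l+1}\}.
\]
For fixed $t$ the sets $J_{l,t}$ are pairwise disjoint intervals, and they do not depend on $x$. If $\eta\in J_{l,0}$, then
\[
U(\gamma(\eta))=U(\tau_l)+\int_0^{1/d}U'(\tau_l+t)\one_{J_{l,t}}(\eta)\,\dd t.
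\]
Thus $I$ is a staircase paraproduct plus a remainder:
\[
I(x)=\sum_lU(\tau_l)P_{J_{l,0}}v(x)+\int_0^{1/d}\sum_lU'(\tau_l+t)P_{J_{l,t}}v(x)\,\dd t.
\]
Set $S_tv:=(\sum_l|P_{J_{l,t}}v|^2)^{1/2}$ and $w(t):=(\sum_l|\widehat u(\tau_l+t)|^2)^{1/2}$. By \eqref{sobolev} we have $\sum_l|U(\tau_l)|^2\leq4d^{-1}\|u\|_2^2$. The Cauchy--Schwarz inequality now gives
\[
|I(x)|\leq2d^{-1/2}\|u\|_2\,S_0v(x)+\int_0^{1/d}w(t)S_tv(x)\,\dd t,
\]
and also $\int_0^{1/d}w\leq d^{-1/2}\|u\|_2$. Minkowski's inequality and \eqref{rdf} yield \eqref{one_far}. Under the additional hypothesis, \eqref{pointwise_square} applied to $v$ gives $S_tv\leq4(d')^{-1/2}\|v\|_2$ on $X$, and \eqref{two_far} follows.
\end{proof}

Now let $R_1,R_2,R_3\in2^\Z$, and denote the least and the greatest of them by $R_{\min}$ and $R_{\max}$. For $g_j$ supported in $X_j:=\{R_j\leq|x|\leq2R_j\}$ we write $\avg{g_j}_q:=R_j^{-1/q}\|g_j\|_q$. By H\"older's inequality, $\avg{g_j}_q\lesssim\avg{g_j}_s$ when $q\leq s$.

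\begin{lem}\label{lem_annuli}
Suppose that $R_{\max}\geq8R_{\min}$. Let $1<q\leq2$ and $\{i,j,k\}=\{1,2,3\}$. Then
\[
|\Lambda_E(g_1,g_2,g_3)|\lesssim R_i\,\min\Big(1,\frac{R_j}{R_i}\Big)^{1/2}\min\Big(1,\frac{R_k}{R_i}\Big)^{1/2}\avg{g_i}_q\avg{g_j}_{q'}\avg{g_k}_{q'}.
\]
\end{lem}

\begin{proof}
Call an index $l\in\{j,k\}$ distant if $R_l/R_i\notin\{\frac12,1,2\}$. In that case
\[
\dist(X_i,X_l)\geq d_l:=\tfrac12\max(R_i,R_l),\qquad d_l^{-1/2}\|g_l\|_2\lesssim\min\Big(1,\frac{R_l}{R_i}\Big)^{1/2}\avg{g_l}_{q'}.
\]
Since $R_{\max}\geq8R_{\min}$, at least one index is distant, say $j$. Write the form as $\int T_{E'}(g_j,g_k)g_i$ with $E'$ bounded and convex, and apply Lemma \ref{lem_stair} with $X=X_i$.

If $k$ is distant too, we use \eqref{two_far} and $\|g_i\|_1\lesssim R_i\avg{g_i}_q$. Otherwise $R_k\approx R_i$. We then use \eqref{one_far} with $s=q'$, together with $\|g_i\|_q\|g_k\|_{q'}\approx R_i\avg{g_i}_q\avg{g_k}_{q'}$.
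\end{proof}

\section{Proof of Theorem \ref{thm_general}}\label{sec_general}

\subsubsection*{Reduction to Hankel transforms}
For $\nu\geq0$ let $J_\nu$ be the Bessel function, and put
\[
\varphi_\nu(t):=2\pi\sqrt t\,J_\nu(2\pi t),\qquad \cH_\nu F(\xi):=\int_0^\infty F(s)\varphi_\nu(s\xi)\,\dd s.
\]
All the facts about Bessel functions that we use are in \cite{W44}. The function $\varphi_\nu$ is bounded and solves
\begin{equation}\label{ode}
\varphi_\nu''+\big(4\pi^2-(\nu^2-\tfrac14)t^{-2}\big)\varphi_\nu=0.
\end{equation}
With $\omega_\nu=(2\nu+1)\pi/4$ we have, as $t\to\infty$,
\begin{equation}\label{asymptotics}
\varphi_\nu(t)=2\cos(2\pi t-\omega_\nu)+o(1),\qquad\varphi_\nu'(t)=-4\pi\sin(2\pi t-\omega_\nu)+o(1).
\end{equation}
If $Y$ is a spherical harmonic of degree $k$ and $\nu=k+n/2-1$, then \cite[Chapter IV]{SW71}
\begin{equation}\label{bochner}
\int_{\Sph}Y(\theta')e(\pm t\,\theta\cdot\theta')\,\dd\theta'=(\pm i)^k\,t^{-(n-1)/2}\varphi_\nu(t)Y(\theta),\qquad t>0.
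\end{equation}

Let $f(r\theta)=f_1(r)Y_1(\theta)$ and $g(r\theta)=f_2(r)Y_2(\theta)$, where $Y_j$ has degree $k_j$. Set $\nu_j=k_j+n/2-1$ and $F_j(r)=r^{(n-1)/2}f_j(r)$. Applying \eqref{bochner} first to $\widehat f$ and $\widehat g$, and then in \eqref{operator}, we find
\begin{equation}\label{polar}
B_{K,n}(f,g)(r\theta)=r^{1-n}\,\cB(F_1,F_2)(r)\,Y_1(\theta)Y_2(\theta),
\end{equation}
where
\[
\cB(F_1,F_2)(r):=\iint_K\cH_{\nu_1}F_1(\xi)\,\cH_{\nu_2}F_2(\eta)\,\varphi_{\nu_1}(r\xi)\varphi_{\nu_2}(r\eta)\,\dd\xi\,\dd\eta.
\]
Radial functions correspond to $\nu_1=\nu_2=n/2-1$. We will estimate
\[
\cL(F_1,F_2,F_3):=\int_0^\infty\cB(F_1,F_2)F_3\,\dd r.
\]

\subsubsection*{Separation of variables}
On a dyadic interval, the Bessel kernel is an average of truncated exponentials.

\begin{lem}\label{lem_bessel}
For each $\nu\geq0$ there is a complex measure $\mu_\nu$ on the set $\{-1,1\}\times\Z\times(0,\infty)$, of total variation $\lesssim(1+\nu)^7$, such that
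\[
\varphi_\nu(r\xi)=\int e(\sigma r\xi)\,e\Big(\frac{mr}{4R}\Big)\one_{(t/R,\infty)}(\xi)\,\dd\mu_\nu(\sigma,m,t)
\]
whenever $R>0$, $R\leq r\leq2R$ and $\xi>0$.
\end{lem}

\begin{proof}
Hankel's integral \cite[\S6.12]{W44} gives $\varphi_\nu(t)=2\operatorname{Re}(b(t)e(t))$ with
\[
b(t)=\frac{e^{-i\omega_\nu}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}u^{\nu-\frac12}\Big(1+\frac{iu}{4\pi t}\Big)^{\nu-\frac12}\dd u.
\]
Let $T=(1+\nu)^2$ and $D=t\,\partial_t$. Fix a real smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
a(t):=\tfrac12\chi(t/T)\varphi_\nu(t)e(-t)+(1-\chi(t/T))b(t).
\]
Then $\varphi_\nu(t)=2\operatorname{Re}(a(t)e(t))$ and $a(0+)=0$. We claim that
\begin{equation}\label{symbol}
\sum_{j=1}^3\int_0^\infty|D^ja(t)|\,\frac{\dd t}{t}\lesssim(1+\nu)^7.
\end{equation}

From $|J_\nu|\leq1$ and $zJ_\nu'(z)=\nu J_\nu(z)-zJ_{\nu+1}(z)$ we obtain
\[
|D^j\varphi_\nu(t)|\lesssim t^{1/2}(1+\nu+t)^j,\qquad 0\leq j\leq 3.
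\]
So the first summand of $a$ contributes $O(T^{7/2})$ to \eqref{symbol}.

For the second summand let $t\geq T$ and $y=u/(4\pi t)$. Then $\nu y\leq\delta u$ with $\delta=1/(4\pi(1+\nu))$. Hence $|1+iy|^{\nu-1/2}\leq e^{\delta u}$, and
\[
|D^j(1+iy)^{\nu-1/2}|\lesssim(1+\nu)^3\,y\,e^{\delta u},\qquad1\leq j\leq3.
\]
Since $(1-\delta)^{-\nu-3/2}\lesssim1$, integration in $u$ gives $|b(t)|\lesssim1$ and $|D^jb(t)|\lesssim(1+\nu)^4/t$ for $1\leq j\leq 3$. This proves \eqref{symbol}.

Choose $\zeta\in C_c^\infty(\frac12,3)$ equal to $1$ on $[1,2]$, and let
\[
a_m(t):=\frac14\int_0^4\zeta(y)a(yt)e(-my/4)\,\dd y,\qquad m\in\Z.
\]
Then $a_m(0+)=0$. Two integrations by parts in $y$ and \eqref{symbol} show that
\[
\int_0^\infty|a_m'(t)|\,\dd t\lesssim(1+|m|)^{-2}(1+\nu)^7.
\]
Evaluating the Fourier series of $y\mapsto\zeta(y)a(yR\xi)$ at $y=r/R$, we get
\[
a(r\xi)=\sum_{m\in\Z}e\Big(\frac{mr}{4R}\Big)\int_0^\infty\one_{(t/R,\infty)}(\xi)\,a_m'(t)\,\dd t.
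\]
It remains to multiply by $e(r\xi)$ and add the complex conjugate.
\end{proof}

\subsubsection*{A single triple of annuli}
With Theorem \ref{thm_endpoint} in mind, we assume for now only that
\begin{equation}\label{closed_range}
p_1,p_2\leq\frac{2n}{n-1},\qquad p>1.
\end{equation}
Put $p_3=p'$. Then $1<p_j<\infty$ for $j=1,2,3$, and $\sum_j1/p_j=1$.

Let $\widetilde K=\{(\xi,\eta)\in\R^2:(|\xi|,|\eta|)\in K\}$. If $E=\widetilde K\cap(I_1\times I_2)$ for bounded intervals $I_1,I_2$, then $T_E(u,v)=B_{K,1}(P_{I_1}u,P_{I_2}v)$. The theorem of M.~Riesz and approximation by Schwartz functions give
\begin{equation}\label{diagonal}
|\Lambda_E(g_1,g_2,g_3)|\lesssim N_1(K)\prod_{j=1}^3\|g_j\|_{p_j}.
\end{equation}
In particular $N_1(K\cap(0,M)^2)\lesssim N_1(K)$ for all $M$. Letting $M\to\infty$ and using Fatou's lemma, we may assume in the proof of the upper bounds that $K$ is bounded.

Let $F_j$ be bounded and supported in $[R_j,2R_j]$ for $j=1,2,3$. When written out, $\cL(F_1,F_2,F_3)$ is an absolutely convergent integral that contains the four factors
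\[
\varphi_{\nu_1}(s_1\xi),\qquad\varphi_{\nu_1}(r\xi),\qquad\varphi_{\nu_2}(s_2\eta),\qquad\varphi_{\nu_2}(r\eta).
\]
Apply Lemma \ref{lem_bessel} to them with $R=R_1,R_3,R_2,R_3$ respectively, and fix the four resulting parameters. Let their signs be $\sigma_1,\sigma_1',\sigma_2,\sigma_2'$.

The cutoffs restrict $(\xi,\eta)$ to a product of half-lines. The unimodular factors depend on $s_1$, $s_2$ or $r$ alone, and we absorb them into $F_1$, $F_2$ and $F_3$. After the substitutions
\[
\xi\mapsto\sigma_1'\xi,\qquad \eta\mapsto\sigma_2'\eta,\qquad s_j\mapsto-\sigma_j\sigma_j's_j,
\]
the integral becomes $\Lambda_E(g_1,g_2,g_3)$. Here $|g_j|$ is $|F_j|$ or its reflection. The set $E$ is the intersection of $\widetilde K$ with an axis-parallel rectangle contained in one quadrant. Thus $E$ is convex, and \eqref{diagonal} applies to it as well.

We conclude that \emph{the bounds \eqref{diagonal} and those of Lemma \ref{lem_annuli} hold for $\cL(F_1,F_2,F_3)$, with an extra factor $W:=(1+\nu_1)^{14}(1+\nu_2)^{14}$.}

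\subsubsection*{Summation}
Let $f_1,f_2,f_3$ be functions on $(0,\infty)$ such that
\[
F_1=r^{(n-1)/2}f_1,\qquad F_2=r^{(n-1)/2}f_2,\qquad F_3=f_3
\]
are locally bounded and integrable. Write $\|f_j\|$ for the norm of $f_j$ in the space $L^{p_j}(r^{n-1}\dd r)$. Define
\[
\beta_1=\frac n{p_1}-\frac{n-1}2,\qquad\beta_2=\frac n{p_2}-\frac{n-1}2,\qquad\beta_3=\frac n{p_3}.
\]
These numbers add up to $1$. They are nonnegative under \eqref{closed_range} and positive under \eqref{range}.

Split each $F_j$ into the pieces $F_{j,R}=F_j\one_{[R,2R)}$, $R\in2^\Z$, and likewise $f_j$. For every $q$,
\begin{equation}\label{scaling}
\avg{F_{j,R}}_q\approx R^{-\beta_j}R^{n/p_j}\avg{f_{j,R}}_q,\qquad R^{n/p_j}\avg{f_{j,R}}_{p_j}\approx\|f_{j,R}\|.
\end{equation}

If $R_{\max}\leq4R_{\min}$, then $\prod_j\|F_{j,R_j}\|_{L^{p_j}(\dd r)}\approx\prod_j\|f_{j,R_j}\|$, because $\sum_j1/p_j=\sum_j\beta_j$. By \eqref{diagonal} and H\"older's inequality, these triples contribute $\lesssim WN_1(K)\prod_j\|f_j\|$.

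For the remaining triples we use Lemma \ref{lem_annuli}, with local exponents $q_j<p_j$ to be chosen. Let
\[
c_j(R):=R^{n/p_j}\avg{f_{j,R}}_{q_j}.
\]
By \eqref{scaling}, the lemma bounds the contribution of one triple by a constant times $W\kappa\prod_jc_j(R_j)$. The factor $\kappa=\kappa(R_1,R_2,R_3)$ is as follows.

\emph{Case 1: all $p_j>2$.} Take $q=q_1=q_2=q_3=2$, and apply the lemma with an index $i$ such that $R_i=R_{\min}$. Then
\[
\kappa=\prod_{j=1}^3\Big(\frac{R_{\min}}{R_j}\Big)^{\beta_j}.
\]

\emph{Case 2: $p_i\leq2$ for some $i$.} The other two exponents $p_j,p_k$ exceed $p_i'$. Hence we can choose $1<q<p_i$ with $q'<p_j,p_k$. Take $q_i=q$ and $q_j=q_k=q'$. Then
\[
\kappa=\prod_{l\in\{j,k\}}\min\Big(1,\frac{R_l}{R_i}\Big)^{1/2}\Big(\frac{R_l}{R_i}\Big)^{-\beta_l}.
\]
Since $p_i\leq2$, we have $\beta_i\geq\frac12$, and so $\beta_j+\beta_k\leq\frac12$. Thus $\beta_j,\beta_k\in[0,\frac12]$ under \eqref{closed_range}, and $\beta_j,\beta_k\in(0,\frac12)$ under \eqref{range}.

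In both cases we have proved that
\begin{equation}\label{master}
|\cL(F_1,F_2,F_3)|\lesssim WN_1(K)\prod_{j=1}^3\|f_j\|+W\sum_{R_1,R_2,R_3}\Big(\frac{R_{\min}}{R_{\max}}\Big)^{\varepsilon}\prod_{j=1}^3c_j(R_j).
\end{equation}
Here $\varepsilon=0$ is admissible under \eqref{closed_range}, and some $\varepsilon>0$ is admissible under \eqref{range}.

Assume now \eqref{range}. Since $q_j<p_j$, \eqref{scaling} gives $\|c_j\|_{\ell^{p_j}}\lesssim\|f_j\|$. Write $R_2=2^aR_1$ and $R_3=2^bR_1$, apply H\"older's inequality to the sum over $R_1$, and then sum the factor $2^{-\varepsilon\max(|a|,|b|)}$ over $a,b\in\Z$. By duality,
\begin{equation}\label{hankel_bound}
\|r^{1-n}\cB(F_1,F_2)\|_{L^p(r^{n-1}\dd r)}\lesssim W(1+N_1(K))\|f_1\|\|f_2\|.
\end{equation}
With $\nu_1=\nu_2=n/2-1$, this and \eqref{polar} give the upper bound in \eqref{equivalence}.

\subsubsection*{Non-radial functions}
Expand $f(r\theta)=\sum_Yf_Y(r)Y(\theta)$ in an orthonormal basis of spherical harmonics, and do the same for $g$. There are $\lesssim(1+k)^{n-2}$ basis elements of degree $k$, and each satisfies $\|Y\|_\infty^2\lesssim(1+k)^{n-2}$. As $(1-\Delta_\theta)Y=(1+k(k+n-2))Y$, we have
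\[
\|f_Y\|_{L^{p_1}(r^{n-1}\dd r)}\lesssim(1+k)^{-2n-12}\|Y\|_\infty\|(1-\Delta_\theta)^{n+6}f\|_{p_1}.
\]
Since $K$ is bounded, $B_{K,n}$ maps $L^2\times L^2$ to $L^\infty$, so it may be applied to the two expansions term by term. We estimate each term by \eqref{polar} and \eqref{hankel_bound}. The sum over each of the two bases is then controlled by
\[
\sum_{k\geq0}(1+k)^{2(n-2)+14-2n-12}=\sum_{k\geq0}(1+k)^{-2}<\infty.
\]
This proves \eqref{angular}.

\subsubsection*{The lower bound}
We show that $N_1(K)\leq N_n^{\mathrm{rad}}(K)$. The argument is valid for all $1\leq p_1,p_2\leq\infty$, and $K$ need not be bounded. From now on $\nu=n/2-1$, and we drop it from the notation.

Let $u,v\in C_c^\infty(\R)$. For large $L$ put $F_1(r)=u(r-L)$ and $F_2(r)=v(r-L)$. By \eqref{ode} and two integrations by parts, $\cH F_j(\xi)=O((1+\xi)^{-2})$ uniformly in $L$. For fixed $x\in\R$ and $\xi>0$, \eqref{asymptotics} shows that, as $L\to\infty$,
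\begin{multline*}
\cH F_1(\xi)\varphi((L+x)\xi)=\sum_\pm\widehat u(\pm\xi)e(\pm x\xi)\\
+\sum_\pm e^{\mp2i\omega}e(\pm2L\xi)\widehat u(\mp\xi)e(\pm x\xi)+o(1).
\end{multline*}
The same holds for $F_2$ and $v$. Multiply the two expansions and integrate over $K$. The errors tend to zero by dominated convergence. The terms that oscillate with $L$ tend to zero by the Riemann--Lebesgue lemma. Hence
\[
\cB(F_1,F_2)(L+x)\longrightarrow B_{K,1}(u,v)(x).
\]
Now apply \eqref{bound} to the radial functions $|y|^{-(n-1)/2}F_j(|y|)$, and divide both sides by $L^{(n-1)(1/p-1)}|\Sph|^{1/p}$. By \eqref{polar} and Fatou's lemma,
\[
\|B_{K,1}(u,v)\|_p\leq N_n^{\mathrm{rad}}(K)\|u\|_{p_1}\|v\|_{p_2}.
\]
This extends to Schwartz functions by approximation. \qed

\section{Proof of Theorem \ref{thm_ball} and of Theorem \ref{thm_endpoint}}\label{sec_ball}

Under \eqref{closed_range} we have $N_1(Q)<\infty$ by \cite[Theorem 1.1]{GL26}. If in addition $p_1,p_2\geq2$, this already follows from \cite{GL06}, because $1<p\leq n/(n-1)\leq2$.

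\subsubsection*{Proof of Theorem \ref{thm_ball}}
The sufficiency of \eqref{range} follows from Theorem \ref{thm_general}. Conversely, suppose that $N_n^{\mathrm{rad}}(Q)<\infty$.

We first show that $p>1$, by the tangent argument of \cite{BGSY15,GL26}. The lower bound just proved gives $N_1(Q)<\infty$. Multiplier norms are invariant under dilation and translation of the symbol. The discs with centre $-(\lambda,\lambda)$ and radius $\sqrt2\lambda$ exhaust the half-plane $\xi+\eta<0$ as $\lambda\to\infty$. By Fatou's lemma, $P_{(-\infty,0)}(uv)\in L^p(\R)$ for all $u,v\in C_c^\infty(\R)$. If $\int uv\neq0$, this function has size $|x|^{-1}$ at infinity. Hence $p>1$.

By symmetry, it remains to exclude $p_1\geq2n/(n-1)$. Fix a radial Schwartz function $g$ with compactly supported Fourier transform and with $|g(x)|\geq1$ for $|x|\leq2$. For large $M$ choose $\psi\in C_c^\infty(3,M+1)$ with $\one_{[4,M]}\leq\psi\leq1$. For a positive integer $\lambda$ let
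\[
F_1(s)=e(\lambda s)\psi(s),\qquad f(x)=|x|^{-(n-1)/2}F_1(|x|),
\]
and define $F_2$ by $F_2(|x|)=|x|^{(n-1)/2}g(x)$. Our assumption on $p_1$ gives
\begin{equation}\label{test_norm}
\|f\|_{p_1}\lesssim(\log M)^{1/p_1}.
\end{equation}

Let $\cB_\lambda$ be the operator $\cB$ associated with $\lambda Q$. We keep $M$ fixed and let $\lambda\to\infty$. All the errors below are uniform in $r\in[1,2]$. On the support of $\cH F_2$ we have $\sqrt{\lambda^2-\eta^2}=\lambda+O(1/\lambda)$, and $\cH F_1$ is bounded independently of $\lambda$. By Fourier inversion for $g$,
\[
\cB_\lambda(F_1,F_2)(r)=F_2(r)\int_0^\infty F_1(s)\int_0^\lambda\varphi(s\xi)\varphi(r\xi)\,\dd\xi\,\dd s+o(1).
\]
For $s\in\supp\psi$, Lommel's formula (a consequence of \eqref{ode}) and \eqref{asymptotics} give
\begin{align*}
\int_0^\lambda\varphi(s\xi)\varphi(r\xi)\,\dd\xi&=\frac{s\varphi'(s\lambda)\varphi(r\lambda)-r\varphi'(r\lambda)\varphi(s\lambda)}{4\pi^2(r^2-s^2)}\\
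&=\frac{\sin(2\pi\lambda(s-r))}{\pi(s-r)}+\frac{\sin(2\pi\lambda(s+r)-2\omega)}{\pi(s+r)}+o(1).
\end{align*}
Expand the sines into exponentials. The terms containing $e(2\lambda s)$ are $o(1)$, by an integration by parts. We are left with
\[
|\cB_\lambda(F_1,F_2)(r)|=\frac{|F_2(r)|}{2\pi}\bigg|\int\frac{\psi(s)}{s-r}\,\dd s+e^{i(2\omega-4\pi\lambda r)}\int\frac{\psi(s)}{s+r}\,\dd s\bigg|+o(1).
\]
Both integrals are positive, and the first is at least $\log(M/4)$. Moreover, $\cos(4\pi\lambda r-2\omega)\geq0$ on a subset of $[1,2]$ of measure $\frac12$. Therefore $\|B_{\lambda Q,n}(f,g)\|_p\gtrsim\log M$ once $\lambda$ is large.

By dilation, $N_n^{\mathrm{rad}}(\lambda Q)=N_n^{\mathrm{rad}}(Q)$. With \eqref{test_norm} we obtain
\[
\log M\lesssim N_n^{\mathrm{rad}}(Q)\|g\|_{p_2}(\log M)^{1/p_1}.
\]
As $p_1>1$, this is false for large $M$. \qed

\subsubsection*{Proof of Theorem \ref{thm_endpoint}}
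The function $B_{Q,n}(f,g)$ is continuous and radial. Given $\alpha>0$, let $A_3$ be a bounded radial subset of $\{|B_{Q,n}(f,g)|>\alpha\}$. Choose a radial function $h$ with $|h|=\one_{A_3}$ and $hB_{Q,n}(f,g)\geq0$. Let $f_1,f_2,f_3$ be the radial profiles of $f,g,h$. Since $q_j<p_j<\infty$,
\[
\sum_{R\in2^\Z}c_j(R)\lesssim\sum_{R\in2^\Z}R^{n/p_j}\min\big(1,R^{-n}|A_j|\big)^{1/q_j}\lesssim|A_j|^{1/p_j}.
\]
Hence \eqref{polar} and \eqref{master}, with $\varepsilon=0$, give
\[
\alpha|A_3|\leq\int_{\R^n}hB_{Q,n}(f,g)\,\dd x\lesssim(1+N_1(Q))\prod_{j=1}^3|A_j|^{1/p_j}.
\]
Thus $\alpha|A_3|^{1/p}\lesssim|A_1|^{1/p_1}|A_2|^{1/p_2}$. We conclude by letting $A_3$ exhaust the level set. \qed

\section{Further examples}\label{sec_examples}

Indicators of half-planes satisfy \eqref{bound} on the line for $1<p_1,p_2<\infty$ and $p>1$, with a constant independent of the half-plane. See \cite{UW22}, or \cite[Corollary 1.7]{GL26} for this formulation. Combined with Theorem \ref{thm_general}, this gives the following results for $n\geq2$ and exponents in \eqref{range}.

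\subsection*{Cones}
Let $K=\{(\xi,\eta)\in(0,\infty)^2:\eta<c\xi\}$ with $c>0$. In each quadrant, $\widetilde K$ coincides with a half-plane. By the theorem of M.~Riesz, $N_1(K)\lesssim1$. Hence the symbol $\one_{\{|\eta|<c|\xi|\}}$ on $\R^{2n}$ defines a bounded operator on radial functions, uniformly in $c$. This operator is a bilinear Hilbert transform for the Hankel transform.

\subsection*{Polygons}
Let $K$ be a convex polygon with $m$ sides. The vertical lines through its vertices cut it into fewer than $m$ pieces. The indicator of each piece is the indicator of a vertical strip times a difference of indicators of two half-planes. The same is true of its reflections in the axes. Therefore $N_1(K)\lesssim m$, and so $N_n^{\mathrm{rad}}(K)\lesssim m$. The triangle $\xi+\eta<1$ shows, in particular, that the Cauchy product of the Fourier integrals of radial functions $f\in L^{p_1}$ and $g\in L^{p_2}$ converges to $fg$ in $L^p$.

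\begin{thebibliography}{99}

\bibitem{BGSY15} F. Bernicot, L. Grafakos, L. Song and L. Yan, \emph{The bilinear Bochner--Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

\bibitem{BGZ14} F. Bernicot, L. Grafakos and Y. Zhang, \emph{The Fourier transform of multiradial functions}, arXiv:1307.8408.

\bibitem{Ch84} S. Chanillo, \emph{The multiplier for the ball and radial functions}, J. Funct. Anal. \textbf{55} (1984), 18--24.

\bibitem{C25} V. Ciccone, \emph{A note on bilinear multipliers with convex singularities}, arXiv preprint (2025).

\bibitem{CRS88} R. Coifman, J. L. Rubio de Francia and S. Semmes, \emph{Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 351--354.

\bibitem{Co89} A. C\'ordoba, \emph{The disc multiplier}, Duke Math. J. \textbf{58} (1989), 21--29.

\bibitem{DG12} C. Demeter and S. Z. Gautam, \emph{Bilinear Fourier restriction theorems}, J. Fourier Anal. Appl. \textbf{18} (2012), 1265--1290.

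\bibitem{DG07} G. Diestel and L. Grafakos, \emph{Unboundedness of the ball bilinear multiplier operator}, Nagoya Math. J. \textbf{185} (2007), 151--159.

\bibitem{F71} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. (2) \textbf{94} (1971), 330--336.

\bibitem{GS08} G. Garrig\'os and A. Seeger, \emph{Characterizations of Hankel multipliers}, Math. Ann. \textbf{342} (2008), 31--68.

\bibitem{G12} S. Z. Gautam, \emph{On curvature and the bilinear multiplier problem}, Rev. Mat. Iberoam. \textbf{28} (2012), 351--369.

\bibitem{GL06} L. Grafakos and X. Li, \emph{The disc as a bilinear multiplier}, Amer. J. Math. \textbf{128} (2006), 91--119.

\bibitem{GL26} L. Grafakos and X. Li, \emph{On the bilinear ball multiplier}, arXiv:2612.39957.

\bibitem{GR10} L. Grafakos and M. C. Reguera Rodr\'iguez, \emph{The bilinear multiplier problem for strictly convex compact sets}, Forum Math. \textbf{22} (2010), 619--626.

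\bibitem{Gu60} D. L. Guy, \emph{Hankel multiplier transformations and weighted $p$-norms}, Trans. Amer. Math. Soc. \textbf{95} (1960), 137--189.

\bibitem{H54} C. S. Herz, \emph{On the mean inversion of Fourier and Hankel transforms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{40} (1954), 996--999.

\bibitem{KT80} C. E. Kenig and P. A. Tomas, \emph{The weak behavior of spherical means}, Proc. Amer. Math. Soc. \textbf{78} (1980), 48--50.

\bibitem{LT97} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. (2) \textbf{146} (1997), 693--724.

\bibitem{LT99} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. (2) \textbf{149} (1999), 475--496.

\bibitem{Mo90} G. Mockenhaupt, \emph{On radial weights for the spherical summation operator}, J. Funct. Anal. \textbf{91} (1990), 174--181.

\bibitem{M00} C. Muscalu, \emph{$L^p$ estimates for multilinear operators given by singular symbols}, Ph.D. thesis, Brown University, 2000.

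\bibitem{RdF85} J. L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoam. \textbf{1} (1985), no. 2, 1--14.

\bibitem{ST23} O. Saari and C. Thiele, \emph{Paraproducts for bilinear multipliers associated with convex sets}, Math. Ann. \textbf{385} (2023), 2013--2036.

\bibitem{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{UW22} G. Uraltsev and M. Warchalski, \emph{The full range of uniform bounds for the bilinear Hilbert transform}, arXiv:2205.09851.

\bibitem{W44} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
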